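# Analytic newvectors for GL(n, ℝ) from the Capelli determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Jana–Nelson theorem on the existence of analytic newvectors, in its strong form and without the θ-temperedness hypothesis. The proof expands the Capelli determinant along its last row. We also reprove the companion non-existence and uniqueness theorems, and obtain the rapid decay of trace and Bessel distributions that Jana and Nelson predicted.

## 1. Introduction

Let $G=\mathrm{GL}_n(\mathbb R)$, and embed $H=\mathrm{GL}_{n-1}(\mathbb R)$ in its upper left corner. Let $N$ be the group of upper unipotent matrices, $N_H=N\cap H$, and
$$\psi(u)=\exp\Big(\kappa\sum_i u_{i,i+1}\Big),\qquad \kappa=2\pi\sqrt{-1}.$$

From now on $\pi$ is a generic irreducible unitary representation of $G$ with central character $\omega_\pi$. We identify its smooth vectors with their $\psi$-Whittaker functions. If $L(s,\pi)=\prod_j\Gamma_{\mathbb R}(s+\mu_j)$, its analytic conductor is $C(\pi)=\prod_j(1+|\mu_j|)$.

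For $X\ge1$ and $0<\tau<1$, put
$$K_0(X,\tau)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in G:\ |a-1_{n-1}|,\ |b|,\ |d-1|<\tau,\quad |c|<\tau/X\right\}.$$
The subset $K_1(X,\tau)$ is defined by the further condition $|d-1|<\tau/X$. Write $d_g$ for the lower right entry of $g$.

**Theorem A.** *Fix $n$, a function $f\in C_c^\infty(N_H\backslash H,\psi)$, and a relatively compact set $\Omega\subset H$. There are $B,\tau_0>0$ with the following property. Let $\pi$ be any generic irreducible unitary representation of $G$, and let $V$ be its Whittaker function with $V|_H=f$. If $X\ge C(\pi)$, $\tau\le\tau_0$ and $g\in K_0(X,\tau)$, then*
$$\|\pi(g)V-\omega_\pi(d_g)V\|+\sup_{h\in\Omega}\big|V(hg)-\omega_\pi(d_g)V(h)\big|\le B\tau .$$

This contains the main theorem of Jana and Nelson in both its forms [JN, Theorems 1 and 7]. To see this, take $f(uak)=\psi(u)f_0(a)$ in Iwasawa coordinates. Choose $f_0\ge0$ so that $\|f\|=1$ and $f$ does not vanish on $\overline\Omega$. Then $\|V\|=1$ and $|V|\ge\iota>0$ on $\Omega$, with $\iota$ independent of $\pi$. Both errors are less than $\delta$ once $\tau<\min(\tau_0,\delta/B)$, and $V$ does not depend on $\delta$.

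(The lower bound in [JN, Theorem 7] is printed without absolute values. They are needed for $n\ge3$, since $V(uh)=\psi(u)V(h)$.)

### Previous work

The theorem of [JN] is an archimedean analogue of the newvector theory of Casselman and Jacquet–Piatetski-Shapiro–Shalika. It is proved there for $\theta$-tempered $\pi$, with $\theta<1/2$ fixed. That proof [JN, §§3–6] uses the Whittaker–Plancherel formula, the $\mathrm{GL}_n\times\mathrm{GL}_{n-1}$ functional equation, Stade's formulas, and an inductive decomposition of spherical Whittaker functions by contour shifts. I know of no other written proof for general $n$. For $\mathrm{GL}_2$, see also [N1, Appendix B] and [Y].

The idea of controlling the Kirillov model through the centre of $U(\mathfrak g)$ has two sources.

- Jacquet [J] showed that derivatives of the Whittaker functional can be expressed using $U(\mathfrak h)$ and the centre; see also [Ke, Lemma 1]. This is a qualitative form of Lemma 1 below.
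- Nelson [N2, Part 3] uses the infinitesimal character and Capelli determinants to estimate the action of the bottom row of $\mathfrak g$. His application is to representations whose parameters all have comparable size.

### What is new

The observation behind our proof is that the bottom row acts *linearly* in the coefficients of the characteristic polynomial of the infinitesimal character. These coefficients are $O(C(\pi))$, whatever the relative sizes of the parameters. Theorem A then follows from the fundamental theorem of calculus and the Sobolev inequality.

The whole proof is §3. It uses no spectral expansion, functional equation or special function, and its constants do not depend on $\theta$.

Sections 4 and 5 are not needed for Theorem A. They prove the remaining local theorems of [JN] in sharper form. Let
$$J_\pi(F)=\sum_W(\pi(F)W)(1)\,\overline{W(1)}$$
be the Bessel distribution, the sum being over an orthonormal basis. A *bump of level $X$* is defined in §4. Examples are the normalized majorants of $K_1(X,\tau)$ used in [JN], for any $\tau$ such that $K_1(1,\tau)$ is relatively compact in $G$.

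**Theorem B.** *Let $F$ be a bump of level $X\ge1$, and put $C=C(\pi)$. For every fixed $M\ge 0$,*
$$\|\pi(F)\|+|J_\pi(F)|\ll(1+C/X)^{-M},$$
$$|\operatorname{Tr}\pi(F)|\ll(1+C/X)^{-M}\log^{n-1}(2+X/C).$$

In [JN, Theorem 8] the bound for the trace and for $J_\pi$ is $(C/X)^{-n\sigma}$ with $0<\sigma<1/2-\theta$. Decay of arbitrary order is stated as an expectation in [JN, Remark 4].

**Corollary C.** *Suppose $\pi$ contains $m\ge1$ orthonormal vectors $v$ such that $\|\pi(g)v-v\|\le1$ for all $g\in K_1(X,\tau)$. Then*
$$C(\pi)\ll_{\tau}X\qquad\text{and}\qquad m\ll_{\tau}\log^{n-1}(2+X/C(\pi)).$$

This gives non-existence and uniqueness [JN, Theorems 2 and 6].

Throughout, "fixed" means independent of $\pi$ and $X$, and all implied constants are fixed.

## 2. Standard facts

**The Kirillov model.** The invariant norm on $\pi$ may be taken to be
$$\|W\|^2=\int_{N_H\backslash H}|W(h)|^2\,dh$$
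[JS, B]. Every $f\in C_c^\infty(N_H\backslash H,\psi)$ is the restriction of a unique smooth vector [J, Proposition 5]. These facts only serve to define the norm and the vector $V$, as they do in [JN]. The second is rederived at the end of §3.

**The Capelli determinant** ([HU], [Mo, §7.1]). Let $E_{ij}$ be the standard basis of $\mathfrak g$, and put
$$A_{ij}=E_{ij}+\delta_{ij}\Big(t+i-\frac{n+1}2\Big),\qquad \Delta(t)=\sum_{\nu\in S_n}\operatorname{sgn}(\nu)\,A_{1\nu(1)}\cdots A_{n\nu(n)} .$$
The coefficients of $\Delta(t)$ are central in the complex enveloping algebra $U(\mathfrak g)$. If $\pi$ has infinitesimal character $(\lambda_1,\dots,\lambda_n)$, then $\Delta(t)$ acts by the scalar
$$\chi(t)=\prod_{i=1}^n(t+\lambda_i)=\sum_{m=0}^nc_mt^m,\qquad c_n=1.$$

**The conductor.** By [V], $\pi$ is parabolically induced from $\bigotimes_{i=1}^r\sigma_i|\det|^{s_i}$. Here $-1/2<s_i<1/2$, and each $\sigma_i$ is a unitary character of $\mathrm{GL}_1(\mathbb R)$ or a unitary discrete series of $\mathrm{GL}_2(\mathbb R)$. The blocks contribute the following parameters.

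| block | $\lambda$ | $\mu$ |
|---|---|---|
| $\mathrm{sgn}^\epsilon\lvert\cdot\rvert^s$, $\epsilon\in\{0,1\}$ | $s$ | $s+\epsilon$ |
| weight $l\ge2$, twisted by $\lvert\det\rvert^s$ | $s\pm\frac{l-1}2$ | $s+\frac{l\pm1}2$ |

Since $\operatorname{Re}s$ is bounded, we get
$$\prod_i(1+|\lambda_i|)\asymp C(\pi),\qquad\text{and hence}\qquad c_m\ll C(\pi).\tag{1}$$

## 3. Proof of Theorem A

### Step 1. The bottom row acts linearly in the $c_m$

Elements of $\mathfrak h$ act on $W|_H$ by fixed vector fields. For $i<n$, the element $E_{in}$ acts by multiplication by $\kappa h_{n-1,i}$. It remains to describe the bottom row.

**Lemma 1.** *There are fixed differential operators $D_{jm}$ on $H$, with smooth coefficients, such that for every $\pi$ and every smooth $W\in\pi$,*
$$(E_{nj}W)|_H=\sum_{m=0}^nc_m\,D_{jm}(W|_H)\qquad(1\le j\le n).$$

*Proof.* Let $\ell(W)=W(1)$. For $u\in U(\mathfrak g)$, write $\ell u$ for the functional $W\mapsto\ell(uW)$. For $i<j$ we have $\ell E_{ij}=\kappa\delta_{j,i+1}\ell$.

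We claim that in each term $\ell A_{1\nu(1)}\cdots A_{n\nu(n)}$ of $\ell\Delta(t)$, every factor $A_{ij}=E_{ij}$ with $i<j$ may be replaced by the scalar $\kappa\delta_{j,i+1}$. Make the replacements from left to right. When we reach $E_{ij}$, the non-scalar factors remaining to its left are of the form $A_{ab}$ with $b\le a<i<j$. These commute with $E_{ij}$, so we can move $E_{ij}$ next to $\ell$. This proves the claim.

Thus only permutations with $\nu(i)\le i+1$ for all $i$ contribute. If such a permutation has $\nu(n)=j$, then it permutes $\{1,\dots,j-1\}$ and sends $i$ to $i+1$ for $j\le i<n$. Therefore
$$\chi(t)\,\ell=\sum_{j=1}^n(-\kappa)^{n-j}\,\ell A_{nj}\,\Delta_{j-1}(t).\tag{2}$$
Here $\Delta_{j-1}(t)$ is the upper left minor of size $j-1$ after the replacements. It is a fixed *monic* polynomial of degree $j-1$ with coefficients in $U(\mathfrak{gl}_{j-1})\subset U(\mathfrak h)$. It commutes with $A_{nj}$, which is why we could write it on the right.

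Comparing coefficients of $t^{j-1}$ in (2) gives the triangular system
$$(-\kappa)^{n-j}\,\ell E_{nj}=c_{j-1}\ell+\ell a_j+\sum_{i>j}\ell E_{ni}\,a_{ij},$$
with fixed $a_j,a_{ij}\in U(\mathfrak h)$. Recall that $c_n=1$. By descending induction on $j$, each $\ell E_{nj}$ has the form $\sum_mc_m\,\ell u_m$ with fixed $u_m\in U(\mathfrak h)$. The same holds trivially for $\ell E_{ij}$ with $i<n$. So there are fixed linear maps $u_m:\mathfrak g\to U(\mathfrak h)$ such that
$$\ell Y=\sum_mc_m\,\ell u_m(Y)\qquad(Y\in\mathfrak g).$$

For $h\in H$, take $Y=hE_{nj}h^{-1}$ and evaluate at $\pi(h)W$:
$$(E_{nj}W)(h)=\sum_mc_m\,\ell\big(u_m(hE_{nj}h^{-1})\,\pi(h)W\big).$$
For $u\in U(\mathfrak h)$, the function $h\mapsto\ell(u\,\pi(h)W)$ is obtained from $W|_H$ by a right-invariant differential operator depending only on $u$. The lemma follows. ∎

### Step 2. Rescaled derivatives of $V$ are bounded

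For a matrix $Y$, let $\|Y\|_X$ be the Euclidean norm of $\operatorname{diag}(1,\dots,1,X)\,Y$. Then
$$\|YZ\|_X\le\|Y\|_X\|Z\|_1\le\|Y\|_X\|Z\|_X.\tag{3}$$
An orthonormal basis of $\mathfrak g$ for this norm is
$$\mathcal B_X=\{E_{ij}:i<n\}\cup\{E_{nj}/X\}.$$
Define a Sobolev norm by $S_{X,k}(W)^2=\sum_u\|uW\|^2$, where $u$ runs over the words of length at most $k$ in $\mathcal B_X$, including the empty word.

Let $X\ge C(\pi)$. By Step 1 and (1), each element of $\mathcal B_X$ acts on restrictions to $H$ as a linear combination, with coefficients $O(1)$, of finitely many fixed differential operators. The same then holds for each word $u$ of length at most $k$.

So $|uV|$, as a function on $H$, is $O_k(1)$ on fixed compact sets and vanishes outside $\operatorname{supp}f$. It is left $N_H$-invariant, and $\operatorname{supp}f$ is compact modulo $N_H$. Hence
$$S_{X,k}(V)\ll_k1.\tag{4}$$

### Step 3. Integration

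Let $g\in K_0(X,\tau)$ with $\tau$ small. Then $\|g/d_g-1\|_X\ll\tau$. By (3) and the logarithm series, $g=d_ge^Y$ with $\|Y\|_X\ll\tau$. Put
$$W=\pi(g)V-\omega_\pi(d_g)V=\omega_\pi(d_g)\int_0^1\pi(e^{sY})\,YV\,ds .$$
For $Z_1,\dots,Z_k\in\mathcal B_X$, let $Z_i(s)=e^{-s\operatorname{ad}Y}Z_i$. By (3), $\|Z_i(s)\|_X\le e^{2\|Y\|_X}\ll1$. Now use unitarity, expand $Y$ and the $Z_i(s)$ in the basis $\mathcal B_X$, and apply (4):
$$\|Z_1\cdots Z_kW\|\le\int_0^1\|Z_1(s)\cdots Z_k(s)\,YV\|\,ds\ll_k\tau\,S_{X,k+1}(V)\ll_k\tau.\tag{5}$$
The case $k=0$ is the norm estimate of Theorem A.

For the pointwise estimate, note that the Kirillov norm dominates the $L^2$-norm on any fixed compact subset of $H$. Also, $\mathcal B_X$ contains the standard basis of $\mathfrak h$. The local Sobolev inequality on $H$ therefore gives, for every smooth vector $W$,
$$\sup_{h\in\Omega}|W(h)|\ll_\Omega S_{X,n^2}(W).\tag{6}$$
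For our $W$, the right side is $O(\tau)$ by (5). This proves Theorem A. ∎

**Remark.** Jacquet's theorem that $V$ exists is itself a quick consequence of Lemma 1. By Mackey theory, $L^2(N_H\backslash H,\psi)$ is irreducible under the mirabolic subgroup. So the isometry $W\mapsto W|_H$ has dense image, and $f$ corresponds to a vector $v$ in the Hilbert space of $\pi$.

Write $f(h)=\int_{N_H}\phi(xh)\overline{\psi(x)}\,dx$ with $\phi\in C_c^\infty(H)$. For $u\in U(\mathfrak g)$, Lemma 1 and integration by parts give
$$\langle uW,v\rangle=\int_H(uW)\,\overline\phi=O_{u,\pi}(\|W\|).$$
Thus all distributional derivatives of $v$ lie in the Hilbert space, so $v$ is smooth.

## 4. Non-existence and the Bessel distribution

From now on $X\ge1$ is arbitrary and $C=C(\pi)$.

Each $\lambda_i$ satisfies $|t+\lambda_i|<1/2$ for at most one integer $t$. So some $t_0\in\{0,\dots,n\}$ has $|t_0+\lambda_i|\ge1/2$ for all $i$. By (1), $|\chi(t_0)|\asymp C$.

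Each term of $\Delta(t_0)$ has exactly one factor from the bottom row. Hence $\Delta(t_0)/X$ is a linear combination, with coefficients $O(1)$, of words of length at most $n$ in $\mathcal B_X$. It acts by the scalar $\chi(t_0)/X$. So for all smooth $W$,
$$S_{X,k}(W)\ll_k(1+C/X)^{-1}S_{X,k+n}(W).\tag{7}$$

**Bumps.** Write $L_YF(g)=\frac d{ds}F(e^{-sY}g)|_{s=0}$, and extend $L$ to $U(\mathfrak g)$. Call $F\in C_c^\infty(G)$ a *bump of level $X$* if:

1. its support lies in a fixed compact subset of $G$, and $\|g-1\|_X\ll1$ on its support;
2. $|L_uF|\ll_kX^n$ for each word $u$ of length $k\ge0$ in $\mathcal B_X$.

In the coordinates $\operatorname{diag}(1,\dots,1,X)(g-1)$, the vector fields $L_Y$ with $Y\in\mathcal B_X$ are affine with bounded coefficients. So condition 2 holds whenever $X^{-n}F$ has bounded derivatives in these coordinates. This is the case for the majorants of [JN].

The support of a bump has volume $O(X^{-n})$, so $\|F\|_{L^1}\ll1$. If $F$ is a bump, so is each $L_uF$. So is $F^*(g)=\overline{F(g^{-1})}$. Indeed, on the support of $F$, (3) gives $\|g^{-1}-1\|_X\ll1$ and $\|gYg^{-1}\|_X\ll\|Y\|_X$. The second bound controls right derivatives of $F$ by left derivatives.

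**Proof of the first estimate in Theorem B.** We have $u\,\pi(F)=\pi(L_uF)$, so $S_{X,k}(\pi(F)v)\ll_k\|v\|$ for every $k$. Iterating (7) gives
$$S_{X,k}(\pi(F)v)\ll_{k,M}(1+C/X)^{-M}\|v\|.\tag{8}$$
The case $k=0$ bounds $\|\pi(F)\|$.

By (6) and the Riesz representation theorem, $W(1)=\sum_u\langle uW,v_u\rangle$. Here $u$ runs over words of length at most $n^2$, and $\|v_u\|\ll1$. Therefore
$$(\pi(F)W)(1)=\langle W,W_F\rangle,\qquad W_F=\sum_u\pi\big((L_uF)^*\big)v_u .$$
Thus $J_\pi(F)=\overline{W_F(1)}$, which is $O((1+C/X)^{-M})$ by (6) and (8). ∎

**Proof of Corollary C from Theorem B.** We use positivity, as in [JN, §7]. Take a bump $F_0\ge0$ of integral $1$, supported where $\|g-1\|_X\le\varepsilon$. Then $F=F_0*F_0^*$ is a nonnegative bump of integral $1$, and $\pi(F)$ is a positive operator. Since $g_1g_2^{-1}-1=(g_1-g_2)g_2^{-1}$, the support of $F$ lies in $K_1(X,\tau)$ if $\varepsilon$ is small in terms of $\tau$.

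Each of the given vectors satisfies $\operatorname{Re}\langle\pi(g)v,v\rangle\ge1/2$ on $K_1(X,\tau)$. Hence $\|\pi(F)\|\ge1/2$ and $\operatorname{Tr}\pi(F)\ge m/2$. The first inequality and (8) give $C\ll X$. The second and the trace estimate give the bound for $m$. ∎

## 5. The trace

We reduce to the blocks $\sigma_i$ by the formula for an induced character. The result is analogous to Reeder's count of $p$-adic oldforms [R].

**Lemma 2.** *Let $n\le2$, and let $\sigma$ be a unitary character ($n=1$) or a unitary discrete series ($n=2$), of conductor $C$. Let $\sigma^{(k)}$ be the completion of its smooth vectors under $S_{X,k}$. The inclusion $\sigma^{(14)}\to\sigma$ has trace norm*
$$\ll(1+C/X)^{-1}\log^{n-1}(2+X/C).$$

*Proof.* For $n=1$ this follows from (7). Let $n=2$. Write $W(y)=W(\operatorname{diag}(y,1))$, so that $E_{11}$ acts as $\vartheta=y\,d/dy$ and $E_{12}$ as multiplication by $\kappa y$. In (2) we have $\Delta_1(t)=t+E_{11}-\frac12$. Substituting $t=\frac12-E_{11}$ on the right and translating gives
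$$\chi(\tfrac12-\vartheta)W=-\kappa y\,E_{21}W .$$

Put $w=|y|^{-1/4}W$. Smooth vectors of a tempered representation are $O(|y|^{1/2-\varepsilon})$ at $0$ and decay rapidly at infinity [MV, Proposition 3.2.3]. So on each half-line $w$ is a Schwartz function of $\log|y|$, and
$$\chi(\tfrac14-\vartheta)w=-\kappa y|y|^{-1/4}E_{21}W .$$
Since $\operatorname{Re}\lambda_i\in\frac12\mathbb Z$, for real $\xi$ we have
$$|\chi(\tfrac14-\sqrt{-1}\,\xi)|\gg\prod_{i=1}^2\big(1+|\lambda_i-\sqrt{-1}\,\xi|\big)\gg\frac C{1+\xi^2}.$$
Fourier inversion in $\log|y|$, Cauchy–Schwarz and the inequality $|y|^{3/4}\le1+|y|$ now give
$$\sup|w|\ll\|(1+\xi^2)\widehat w\|_2\ll\frac1C\big\|(1-\vartheta^2)^2\big(y|y|^{-1/4}E_{21}W\big)\big\|_2\ll\frac XC\,S_{X,6}(W).$$
Combining this with the Sobolev inequality in $\log|y|$, applied to $W$ and $E_{12}W$, we obtain
$$|W(y)|\ll\min\big(|y|^{1/4}X/C,\ 1,\ |y|^{-1}\big)\,S_{X,6}(W).$$

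Apply Bessel's inequality at each $y$ and integrate against $d^\times y$. This shows that $\sigma^{(6)}\to\sigma$ has squared Hilbert–Schmidt norm $O(\log(2+X/C))$. Applying this to $uW$, for words $u$ of length at most $6$, gives the same bound for $\sigma^{(12)}\to\sigma^{(6)}$. Finally, $\sigma^{(14)}\to\sigma^{(12)}$ has norm $O((1+C/X)^{-1})$ by (7). Compose the three maps. ∎

**Proof of the trace estimate in Theorem B.** Put $\Lambda=\log(2+X/C)$. It suffices to show that $\operatorname{Tr}\pi(F)\ll\Lambda^{n-1}$ for all bumps $F$. Indeed, for an integer $M\ge0$, applying $(\Delta(t_0)/X)^M$ to $F$ gives another bump and multiplies the trace by $(\chi(t_0)/X)^M$.

Let $Q$ be the block upper triangular subgroup from which $\pi$ is induced, with block sizes $n_1,\dots,n_r$. Regard $\sigma=\bigotimes\sigma_i$ as a unitary representation of $Q$. The induced character formula [Kn, §X.3] reads
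$$\operatorname{Tr}\pi(F)=\int_{\mathrm O(n)}\operatorname{Tr}T_o\,do,\qquad T_o=\int_QF(o^{-1}qo)\,\eta(q)\,\sigma(q)\,dq .$$
Here $dq$ is a left Haar measure and $\eta=\delta_Q^{1/2}\prod_i|\det_i|^{s_i}$ is a positive character with bounded exponents.

Let $x=Xe_no^{-1}$, where $e_n=(0,\dots,0,1)$. This is a row vector of length $X$, and
$$\|o^{-1}Yo\|_X\asymp\|Y\|_1+|xY|.\tag{9}$$
Split $x=(x_1,\dots,x_r)$ into blocks, and put
$$R_0=1,\qquad R_i=1+|(x_1,\dots,x_i)|,\qquad X_i=R_i/R_{i-1},\qquad C_i=C(\sigma_i).$$
Then $X_i\ge1$, $\prod X_i\asymp X$ and $\prod C_i\asymp C$. We claim that
$$|\operatorname{Tr}T_o|\ll X^n\prod_{i=1}^rR_i^{-n_i}\,(1+C_i/X_i)^{-1}\log^{n_i-1}(2+X_i/C_i).\tag{10}$$
Multiplying $o$ on the left by an element of $\prod\mathrm O(n_i)$ conjugates $T_o$ and preserves the $R_i$. So in proving (10) we may assume that each $x_i$ is a multiple of the last basis vector of its block.

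*The norm of $T_o$.* On the support of the integrand, $q$ lies in a fixed compact set, and $|x(q-1)|\ll1$ by (9). So each of the $n_i$ columns of $q$ in block $i$ is confined to a set of measure $O(1/R_i)$. Hence
$$\|T_o\|\ll X^n\prod_iR_i^{-n_i}.\tag{11}$$

*Derivatives of $T_o$.* Let $Y$ belong to the basis $\mathcal B_{X_i}$ of the $i$-th diagonal block $\mathfrak{gl}_{n_i}$. Then $|x_iY|\le|x_i|/X_i\le R_{i-1}$. Put $x'=(x_1,\dots,x_{i-1})$. If $|x'|\le1$, let $Y'=0$. Otherwise let
$$Y'=-|x'|^{-2}\,(x')^{\mathsf T}(x_iY),$$
placed above the $i$-th diagonal block, so that $x(Y+Y')=0$.

In both cases $\|o^{-1}(Y+Y')o\|_X\ll1$ by (9). Also $\sigma(Y)=\sigma(Y+Y')$, because $\sigma$ is trivial on the unipotent radical. Integration by parts along $Y+Y'$ shows that $\sigma(Y)T_o$ has the same form as $T_o$, with $F$ replaced by another bump.

Iterating, we see that (11) also holds for $T_o$ as a map from $\sigma$ to the Hilbert tensor product $\bigotimes_i\sigma_i^{(14)}$, where the $i$-th factor carries the norm $S_{X_i,14}$. Trace norms multiply under tensor products, so Lemma 2 gives (10).

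*Integration over $o$.* Partition $\mathrm O(n)$ according to the integers $j_i=\lfloor\log_2(X_i/C_i)\rfloor$. These determine each $R_i$ up to a bounded factor, and they satisfy
$$\sum_ij_i=\log_2(X/C)+O(1).\tag{12}$$
The vector $x$ is uniformly distributed on the sphere of radius $X$. The cone joining the origin to one part of the partition lies in the box $|x_i|\ll R_i$. So that part has measure $O(X^{-n}\prod R_i^{n_i})$. By (10),
$$|\operatorname{Tr}\pi(F)|\ll\sum_{j\text{ satisfying }(12)}\ \prod_{i=1}^r\min(1,2^{j_i})\,(1+|j_i|)^{n_i-1}.$$

Group the terms by $b=\sum_i\max(-j_i,0)$. By (12), each $|j_i|$ is $O(b+\Lambda)$, and there are $O((b+\Lambda)^{r-1})$ tuples with a given $b$. Each contributes $O(2^{-b}(b+\Lambda)^{n-r})$. Hence
$$|\operatorname{Tr}\pi(F)|\ll\sum_{b\ge0}2^{-b}(b+\Lambda)^{n-1}\ll\Lambda^{n-1}.\qquad∎$$

## References

[B] E. M. Baruch, *A proof of Kirillov's conjecture*, Ann. of Math. 158 (2003).

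[HU] R. Howe and T. Umeda, *The Capelli identity, the double commutant theorem, and multiplicity-free actions*, Math. Ann. 290 (1991).

[J] H. Jacquet, *Distinction by the quasi-split unitary group*, Israel J. Math. 178 (2010).

[JN] S. Jana and P. D. Nelson, *Analytic newvectors for $\mathrm{GL}_n(\mathbb R)$*, arXiv:1911.01880.

[JS] H. Jacquet and J. Shalika, *On Euler products and the classification of automorphic representations I*, Amer. J. Math. 103 (1981).

[Ke] A. Kemarsky, *A note on the Kirillov model for representations of $\mathrm{GL}_n(\mathbb C)$*, C. R. Math. Acad. Sci. Paris 353 (2015); arXiv:1412.0406.

[Kn] A. W. Knapp, *Representation Theory of Semisimple Groups*, Princeton University Press, 1986.

[Mo] A. Molev, *Yangians and Classical Lie Algebras*, American Mathematical Society, 2007.

[MV] P. Michel and A. Venkatesh, *The subconvexity problem for $\mathrm{GL}_2$*, Publ. Math. IHÉS 111 (2010).

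[N1] P. D. Nelson, *Eisenstein series and the cubic moment for PGL(2)*, arXiv:1911.06310.

[N2] P. D. Nelson, *Bounds for standard $L$-functions*, arXiv:2109.15230.

[R] M. Reeder, *Old forms on $\mathrm{GL}_n$*, Amer. J. Math. 113 (1991).

[V] D. Vogan, *The unitary dual of GL(n) over an archimedean field*, Invent. Math. 83 (1986).

[Y] L. Ye, *Stationary phase analysis for analytic newvectors and application to subconvexity problems*, arXiv:2511.22644.
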